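\documentclass[aps,pre,reprint,amsmath,amssymb,floatfix]{revtex4-1}

\begin{document}

\title{Least work for confinement in feedback processes with limited information and stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an overdamped Brownian particle that is measured at intervals $\Delta$ and driven by an arbitrary force field of stiffness at most $K$. The detector and the memory are also arbitrary. We find the least work needed for a given mean square position when each step uses a given mutual information $\mathcal I$. Confinement below the thermal fluctuation always costs work. The work $w$ per step and the gain $X$ in confinement, in natural units, obey $1/X\ge 1/w+\coth K\Delta+\coth\mathcal I$, with equality for a protocol that is stable at every gain and interval. We also find the largest work that can be extracted per step. Unlike the generalized second law, these bounds stay finite for error-free measurement. No anharmonic or nonconservative force and no non-Gaussian detector can surpass them.
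\end{abstract}
\maketitle

\section{Introduction}

Since Maxwell's demon and the Szilard engine~\cite{leff}, it has been understood that the record of a measurement has thermodynamic value. In its modern form, the second law for feedback limits the work gained to the temperature $T$ times the mutual information used up~\cite{sagawa,horowitz}. It has been tested with colloidal particles and single electrons~\cite{exp}.

Feedback is also used to hold a particle in place. Kwon~\cite{kwon} considered a harmonic trap of stiffness $k$, in which the position is measured at intervals $\Delta$ with error variance $\sigma$ and the outcome $y$ sets a constant force $-k'y$ until the next measurement. He obtained the stability condition $k'/k<\coth(k\Delta/2)$, located the region where the mean square position falls below $T/k$, and verified the second law. He also observed that the mutual information diverges as $\sigma\to0$, so that the second law then says nothing about the work, and asked for an inequality without this defect.

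Several lines of work bear on this question. Bounds based on unavailable information~\cite{ashida,potts} stay finite for error-free measurement and can become equalities. They have recently been compared with the mutual information bound~\cite{ruiz}. They are computed from the backward process of a given protocol, however, and do not say what the best protocol can achieve. Optimal information engines have been found within the class of harmonic traps~\cite{bauer,harmonic}, and some asymmetric traps were shown to do no better than a harmonic one of the same largest curvature~\cite{saha}. Optimal transport gives the least dissipation for non-Gaussian feedback when the initial and final distributions are prescribed and the force is unrestricted~\cite{kamijima}. Trade-off relations are known for continuous cooling of the velocity~\cite{cooling}. In control theory, the least information needed for a given quadratic cost is known for linear Gaussian systems~\cite{tanaka}, and bounds are known for other noises and for continuous control~\cite{kostina,leighton}. To our knowledge, the best possible combination of work, confinement, and information has not been determined for general forces at a finite interval.

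In this study, we determine it for all force fields of stiffness at most $K$, all detectors, and all uses of memory. Let $w$ be the work done per step in units of $T$, $\mathcal I$ the information used per step, and $C_{\rm ave}$ the time-averaged mean square position, all per degree of freedom. We measure confinement by $X=K\Delta(1-KC_{\rm ave}/T)$. We show that $X>0$ requires $w>0$ and
\begin{equation}
\frac1X\ \ge\ \frac1w+\coth K\Delta+\coth\mathcal I ,
\label{main}
\end{equation}
and that equality can be attained. In Sec.~II, we define the process and review the second law. In Sec.~III, we prove an inequality for one step, which compares an arbitrary process with a Gaussian one. In Sec.~IV, we construct the optimal protocol. In Sec.~V, we find the largest work of an information engine. In Sec.~VI, we derive Eq.~(\ref{main}) and return to the trap feedback of Ref.~\cite{kwon}. Section~VII is a summary.

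\section{Mutual information}

We consider a particle in $d$ dimensions, with the friction coefficient and the Boltzmann constant equal to one. At $t_i=i\Delta$, the position $x_i$ is measured without disturbance and the memory is updated to a state $y_i$. This may be the last outcome, the whole record, or any function of the record and of independent random numbers. During step $i$, the memory is frozen and the particle feels a total force $F(x,t;y_i)$. The probability distribution function (PDF) $\rho(x,t)$ conditioned on $y_i$ obeys
\begin{equation}
\partial_t\rho=-\nabla\cdot(\rho v),\qquad v=F-T\nabla\ln\rho .
\end{equation}
The physical restriction on the force is
\begin{equation}
-\nabla\cdot F\le dK
\label{stiff}
\end{equation}
with $K>0$. Some such limit is needed, because a sufficiently stiff static trap gives any confinement for free. Equation~(\ref{stiff}) allows multiple wells, barriers, nonconservative forces, and uniform forces of any size. The model of Ref.~\cite{kwon} has $K=k$. From now on we choose units with $K=T=1$, so that $\Delta$ stands for $K\Delta$.

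As usual, we assume that $\rho$ is smooth, positive, and decays fast enough for integration by parts, and that the averages below exist. We fix $y_i$, count time from $t_i$, and write $\langle\cdots\rangle_\rho$ for the average over $\rho$. The entropy, Fisher information, and mean square position per degree of freedom are
\begin{equation}
S=-\frac{\langle\ln\rho\rangle_\rho}{d},\quad
J=\frac{\langle|\nabla\ln\rho|^2\rangle_\rho}{d},\quad
C=\frac{\langle|x|^2\rangle_\rho}{d}.
\end{equation}
We take them to be continuous on $[0,\Delta]$, with $\dot S$ and $\langle|v|^2\rangle_\rho$ piecewise continuous. Sharp measurements, for which $J(0)=\infty$, are treated at the end of Sec.~IV.

Since $\dot S=\langle\nabla\cdot v\rangle_\rho/d$, Eq.~(\ref{stiff}) gives
\begin{equation}
\dot S=J+\langle\nabla\cdot F\rangle_\rho/d\ \ge\ J-1 .
\label{Sdot}
\end{equation}
The heat given to the reservoir per degree of freedom is~\cite{seifert}
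\begin{equation}
q=\int_0^\Delta\!\frac{\langle F\cdot v\rangle_\rho}{d}\,dt
=\int_0^\Delta\!\frac{\langle|v|^2\rangle_\rho}{d}\,dt-\delta S ,
\label{heat}
\end{equation}
where $\delta S=S(\Delta)-S(0)$. The average of $\delta S$ over $y_i$ is $(\Delta S_i-\Delta I_i)/d$. Here $\Delta S_i$ is the change in the Shannon entropy of the particle, and $\Delta I_i=I(x_{i+1}\!:\!y_i)-I(x_i\!:\!y_i)$ is the change in average mutual information. Dropping the last integral in Eq.~(\ref{heat}) gives the generalized second law used in Ref.~\cite{kwon}.

We call a feedback process stable if the initial entropy is finite and the mean square position stays bounded. Let $w$ and $C_{\rm ave}$ be the long-time averages of $q$ and $C$, including the average over the memory, and assume that they are finite. By the first law, $w$ is the work done per step whenever the mean potential energy stays bounded. We say that the process uses at most $\mathcal I$ if
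\begin{equation}
\limsup_{n\to\infty}\frac1{nd}\sum_{i=0}^{n-1}(-\Delta I_i)\le\mathcal I .
\label{info}
\end{equation}
The chain rule gives $I(x_i\!:\!y_i)-I(x_i\!:\!y_{i-1})\le I(x_i\!:\!y_i|y_{i-1})$. Hence $\mathcal I$ may also be taken as the information acquired per measurement and degree of freedom. For a stable process, $\sum_i\Delta S_i$ is bounded above, and the second law reads $w\ge-\mathcal I$.

\section{Inequality for one step}

To weigh work against confinement, we introduce a rate $r\ge0$ and define
\begin{equation}
\omega^2=\frac{\langle|v+rx|^2\rangle_\rho}{d}
=\frac{\langle|v|^2\rangle_\rho}{d}+r\dot C+r^2C .
\label{omega}
\end{equation}
We need a lower bound on $\int\omega^2dt$ at given $\delta S$. It does not follow from the variance of $\rho$, because a measurement can lower the entropy while hardly changing the variance.

We use the dimensional form~\cite{eks} of the HWI inequality of Otto and Villani~\cite{otto}. For PDFs $\rho$ and $\rho'$ on $\mathbb R^d$ with finite second moments and entropies, it states that
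\begin{equation}
e^{S[\rho']-S[\rho]}\le1+\mathcal W(\rho,\rho')\sqrt{J[\rho]/d},
\label{hwi}
\end{equation}
where $\mathcal W$ is the quadratic Wasserstein distance. We also use the fact that a flow with velocity field $v$ covers a distance $\mathcal W\le\int\langle|v|^2\rangle_\rho^{1/2}dt$~\cite{benamou}. Such relations between transport, dissipation, and Fisher information were applied to thermodynamics in Refs.~\cite{aurell,fu}.

The variable $e^{rt}x$ has velocity $e^{rt}(v+rx)$, entropy $S+rt$, and Fisher information $e^{-2rt}J$. Applying both facts to it, we get for all $u<t$
\begin{equation}
e^{S(t)-S(u)+r(t-u)}\le1+\sqrt{J(u)}\int_u^t\!e^{r(t'-u)}\omega(t')\,dt' .
\label{pair}
\end{equation}

We compare the process with a Gaussian of width $a(t)>0$, and write $g=\dot a+ra$. In a harmonic trap of the largest allowed stiffness, the width obeys $a\dot a=1-a^2$. Suppose that $a(t)$ and an auxiliary function $Y(t)$ are continuously differentiable and satisfy the following conditions.
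\begin{enumerate}
\item[(i)] $g>0$, and $e^{-rt}g$ is nonincreasing.
\item[(ii)] $Y\ge0$ and $Y(0)=Y(\Delta)=0$.
\item[(iii)] $f\equiv\dot Y+g^2\ge0$, and $f=0$ wherever $a\dot a\ne1-a^2$.
\item[(iv)] $2Y+2ag-a^2f$ is a constant, denoted by $1-\lambda$.
\end{enumerate}
We now prove that, for every initial PDF and every force obeying Eq.~(\ref{stiff}),
\begin{equation}
\int_0^\Delta\!\omega^2dt\ \ge\ \int_0^\Delta\! g^2dt+(1-\lambda)\left[\delta S-\ln\frac{a(\Delta)}{a(0)}\right].
\label{step}
\end{equation}

Define the deviations from the Gaussian,
\begin{equation}
D=S-\ln a,\quad \alpha=a^2J-1,\quad \beta=\omega^2/g^2-1 ,
\end{equation}
and the increasing function $\ell=e^{rt}a$, for which $d\ell=e^{rt}g\,dt$. Multiplied by $\ell(u)$, Eq.~(\ref{pair}) becomes
\begin{equation}
\ell(t)e^{D(t)-D(u)}\le\ell(u)+\sqrt{1+\alpha(u)}\int_u^t\!\sqrt{1+\beta}\,d\ell .
\end{equation}
Using $e^z\ge1+z$ on the left and the inequality of arithmetic and geometric means on the right, we find
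\begin{equation}
2\ell(t)[D(t)-D(u)]\le\int_u^t[\alpha(u)+\beta]\,d\ell .
\end{equation}
The left side equals $2\int_u^t[D-D(u)+(a/g)\dot D]\,d\ell$. Therefore
\begin{equation}
\int_u^t[\theta(u)-\psi]\,d\ell\ge0\qquad(u<t),
\label{avg}
\end{equation}
where
\begin{equation}
\theta=2D+\alpha,\qquad \psi=2D+2(a/g)\dot D-\beta .
\end{equation}
Letting $t\to u$ shows that $\theta\ge\psi$ at all but finitely many times.

The next argument is modeled on the rising sun lemma of F.~Riesz. Let $\mu(t)=\min_{u\le t}\theta(u)$ and $H(t)=\int_0^t(\mu-\psi)\,d\ell$. The set where $\theta>\mu$ is a union of disjoint intervals. On each of them, $\mu$ equals the value of $\theta$ at the left end. By Eq.~(\ref{avg}), such an interval, or any initial part of it, contributes a nonnegative amount to $H$. Outside these intervals, $\mu=\theta\ge\psi$. Hence $H\ge0$ at all times.

With $c=e^{-rt}g$ we have $g^2dt=c\,d\ell$, and (i) gives
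\begin{equation}
\int_0^\Delta\! g^2(\mu-\psi)\,dt=c(\Delta)H(\Delta)-\int_0^\Delta\! H\,dc\ge0 .
\end{equation}
Since $\mu$ is nonincreasing, (ii) and (iii) give
\begin{equation}
\int_0^\Delta\! f\theta\,dt\ge\int_0^\Delta\! f\mu\,dt
=\int_0^\Delta\! g^2\mu\,dt-\int_0^\Delta\! Y\,d\mu
\ge\int_0^\Delta\! g^2\mu\,dt .
\end{equation}
Thus $\int f\theta\,dt\ge\int g^2\psi\,dt$. We insert the definitions of $\theta$ and $\psi$, use $g^2-f=-\dot Y$, and integrate by parts to obtain
\begin{equation}
\int_0^\Delta\! g^2\beta\,dt\ge\int_0^\Delta\!\left[(2Y+2ag)\dot D-f\alpha\right]dt .
\label{almost}
\end{equation}
Equation~(\ref{Sdot}) gives $\alpha\le a^2\dot D+(a\dot a+a^2-1)$, so that $f\alpha\le a^2f\dot D$ by (iii). By (iv), the right side of Eq.~(\ref{almost}) is then at least $(1-\lambda)[D(\Delta)-D(0)]$. This proves Eq.~(\ref{step}).

\section{Optimal protocol}

For any $r\ge0$, $\Delta>0$, and $0<\mathcal I<\infty$, we construct $a$ and $Y$ satisfying (i)--(iv) with $a(\Delta)=e^{\mathcal I}a(0)$ and $\lambda\ge0$. We write $s=a^2$ and $\kappa=1-r$.

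The step begins at full stiffness,
\begin{equation}
s(t)=1-(1-s_0)e^{-2t},\qquad 0<s_0<1 .
\label{stage1}
\end{equation}
In this stage $ag=1-\kappa s>0$ and $\ddot a<0$. Since the derivative of $e^{-rt}g$ is $e^{-rt}(\ddot a-r^2a)$, (i) holds. Condition (iv) reads $s\dot Y-2Y=\lambda-\kappa^2s^2$. With $\dot s=2(1-s)$, its general solution is
\begin{equation}
Y=\frac{-\lambda+c_1s-\kappa^2s^2}{2(1-s)},\quad
sf=\frac{1-c_2s+(1-r^2)s^2}{1-s},
\label{general}
\end{equation}
where $c_1$ is free and $c_2=1+\lambda+2\kappa-c_1$.

\emph{One stage.} Let Eq.~(\ref{stage1}) hold for the whole step, and put $s_1=s(\Delta)=e^{2\mathcal I}s_0$. Then
\begin{gather}
s_1=\frac{1-e^{-2\Delta}}{1-e^{-2\Delta-2\mathcal I}},\\
\frac{s_1-s_0}2=\gamma\equiv\frac1{\coth\Delta+\coth\mathcal I}.
\label{gamma}
\end{gather}
We choose
\begin{equation}
Y=\frac{\kappa^2(s-s_0)(s_1-s)}{2(1-s)},\qquad\lambda=\kappa^2s_0s_1 ,
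\end{equation}
which satisfies (ii). This $Y$ is concave in $s$, and so is $sf=2Y+1+\lambda-2\kappa s$. Condition (iii) therefore needs checking only at the two ends, and it reduces to
\begin{equation}
1-2\kappa s_1+\kappa^2s_0s_1\ge0 .
\label{cond}
\end{equation}
Since $s_1<1$, this always holds for $r\ge1/2$.

\emph{Two stages.} If Eq.~(\ref{cond}) fails, so that $\kappa>1/2$, we follow Eq.~(\ref{stage1}) only up to a time $t_*$, where $s=s_*$. We then continue with $\ddot a=r^2a$, keeping $a$ and $\dot a$ continuous. Widths that combine a stage at extreme stiffness with an unconstrained stage also occur in the optimization of harmonic traps without feedback~\cite{plata}.

In the second stage, $e^{-rt}g$ is constant and $d(ag)/dt=g^2$. We set $Y=\int_t^\Delta g^2dt'$. Then $f=0$, and (iv) holds with $1-\lambda=2a(\Delta)g(\Delta)$. In the first stage, we fix $c_2$ by $f(t_*)=0$, which gives
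\begin{equation}
sf=\nu(s)\equiv\frac{(1-s/s_*)[1-(1-r^2)s_*s]}{1-s}\ge0 .
\end{equation}
By (iv), $Y$ is continuous at $t_*$, and so is $\dot Y=f-g^2$. The requirement $Y(0)=0$ becomes
\begin{equation}
E\equiv\nu(s_0)-2\kappa(s_*-s_0)+2\int_{t_*}^\Delta g^2dt=0 .
\label{match}
\end{equation}

Suppose that this holds. The numerator of $\nu$ is negative at $s=1$, so $\nu$, and with it $Y$, is concave in $s$. As $Y(0)=0$ and $Y(t_*)>0$, (ii) follows. The numerator of $Y$ in Eq.~(\ref{general}) vanishes at $s_0$ and is positive at $s_*>s_0$. Both of its roots are thus positive, and $\lambda>0$.

It remains to solve Eq.~(\ref{match}) together with $a(\Delta)=e^{\mathcal I}a(0)$. With $\tau=\Delta-t_*$, the latter reads
\begin{equation}
\mathcal I=\frac12\ln\frac{s_*}{s_0}+\ln\left[\cosh r\tau+\frac{1-s_*}{s_*}\frac{\sinh r\tau}{r}\right].
\label{growth}
\end{equation}
At fixed $t_*>0$, the right side decreases strictly from $\infty$ to $\ln\cosh r\tau$ as $s_0$ goes from $0$ to $1$. It therefore defines a continuous function $s_0(t_*)$ for $t_m<t_*\le\Delta$, where $t_m$ is the infimum of the $t_*>0$ with $\ln\cosh r\tau<\mathcal I$.

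At $t_*=\Delta$, we find
\begin{equation}
E=\frac{(s_1-s_0)(1-2\kappa s_1+\kappa^2s_0s_1)}{s_1(1-s_0)}<0 .
\end{equation}
As $t_*\to t_m$, either $t_*\to0$ or $s_0\to1$, so that $s_*-s_0\to0$. Equation~(\ref{growth}) keeps $s_*$ away from zero, and hence $a(\Delta)/a(t_*)\to e^{\mathcal I}$. The integral in Eq.~(\ref{match}) is at least $[a(\Delta)-a(t_*)]^2/\Delta$, which stays away from zero. Thus $E>0$ near $t_m$, and a solution exists by continuity.

\emph{The bound.} With the width so constructed, define
\begin{equation}
\Phi(r)=\int_0^\Delta(\dot a+ra)^2dt-\mathcal I .
\label{Phi}
\end{equation}
Equations~(\ref{heat}), (\ref{omega}), and (\ref{step}) give
\begin{equation}
q+r^2\!\int_0^\Delta\! C\,dt+r[C(\Delta)-C(0)]\ge\Phi(r)-\lambda(\delta S-\mathcal I).
\label{onestep}
\end{equation}
We average over $y_i$ and sum over the steps. The terms $C(\Delta)-C(0)$ and $\Delta S_i$ telescope. Using $\lambda\ge0$ and Eq.~(\ref{info}), we arrive at our general result: \emph{every stable feedback process that obeys Eq.~(\ref{stiff}) and uses at most $\mathcal I$ satisfies}
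\begin{equation}
w+r^2C_{\rm ave}\Delta\ \ge\ \Phi(r)\qquad\text{for all } r\ge0 .
\label{law}
\end{equation}
When Eq.~(\ref{cond}) holds, $\int\dot a^2dt=\mathcal I-\gamma$ and $\int s\,dt=\Delta-\gamma$, so that
\begin{equation}
\Phi(r)=r^2\Delta-(1-r)^2\gamma .
\label{closed}
\end{equation}

\emph{Equality.} The bound is attained by a Gaussian detector, a Kalman filter, and a linear force, a structure known from linear control~\cite{tanaka} and harmonic engines~\cite{bauer}. Each coordinate is measured with error variance $\sigma=s_0/(1-e^{-2\mathcal I})$. From the outcome $z_i$, the memory forms the estimate
\begin{equation}
y_i=e^{-2\mathcal I}e^{-r\Delta}y_{i-1}+(1-e^{-2\mathcal I})z_i .
\label{filter}
\end{equation}
With $m(t)=y_ie^{-rt}$, the force in step $i$ is
\begin{equation}
F=-\frac{1-a\dot a}{a^2}\,(x-m)-rm .
\label{force}
\end{equation}
Its stiffness is one in the first stage. It is at most one in the second, where $a\dot a+a^2=ag+\kappa a^2$ increases from one.

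Start from a Gaussian with mean $y_i$ and variance $s_0$. Under Eq.~(\ref{force}), it keeps mean $m(t)$ and variance $s(t)$, and the next measurement restores the variance $s_0$. The estimate follows $y_{i+1}=e^{-r\Delta}y_i$ plus an independent Gaussian increment of variance $\delta=s(\Delta)-s_0$ per coordinate. The process is therefore stable for every $r>0$. In its stationary state, it uses the information $\ln[a(\Delta)/a(0)]=\mathcal I$, and the average of $\int|m|^2dt/d$ is $\delta/2r$. Since $v=(\dot a/a)(x-m)-rm$, we get
\begin{equation}
w=\int_0^\Delta\!\dot a^2dt+\frac{r\delta}2-\mathcal I,\quad
C_{\rm ave}\Delta=\int_0^\Delta\! s\,dt+\frac{\delta}{2r}.
\label{values}
\end{equation}
These values give equality in Eq.~(\ref{law}). The value $\Phi(0)$ is approached by using the width constructed for $r=0$ with a small positive $r$ in Eqs.~(\ref{filter}) and (\ref{force}).

Two protocols can be mixed by a coin toss stored in the memory. The least work $w_{\min}(C)$ compatible with $C_{\rm ave}\le C$ is thus convex and nonincreasing in $C$. Equation~(\ref{law}) gives all of its supporting lines, so in the interior of its domain
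\begin{equation}
w_{\min}(C)=\sup_{r\ge0}\left[\Phi(r)-r^2C\Delta\right].
\label{front}
\end{equation}

\emph{Sharp measurements.} If $J(0)=\infty$, we hold the force fixed after $t=\Delta$ and apply Eq.~(\ref{onestep}) to the interval $[\epsilon,\Delta+\epsilon]$. If $S(0)$ is finite, letting $\epsilon\to0$ recovers the same inequality. For error-free measurement, $S(0)=-\infty$. For each $\epsilon$ we then choose $\mathcal I$ larger than the entropy change on that interval, and drop the term with $\lambda$. Now $\Phi$ is nonincreasing in $\mathcal I$, because a protocol allowed for one value is allowed for any larger one. Hence Eq.~(\ref{law}) holds, and remains sharp, with $\Phi$ replaced by its limit for $\mathcal I\to\infty$.

\section{Information engine}

Setting $r=0$ gives the largest work that can be extracted per step, $w_{\rm ext}=-\Phi(0)$. Equation~(\ref{cond}) reduces to $s_1\le e^{-2\Delta}$, and we find
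\begin{equation}
w_{\rm ext}=\frac1{\coth\Delta+\coth\mathcal I}\quad\text{if}\quad(e^{2\Delta}-1)^2\le1-e^{-2\mathcal I}.
\label{short}
\end{equation}
In this range, nothing does better than moving the center of the stiffest harmonic trap.

For longer intervals, the trap is softened after $t_*$ so that the width grows linearly, as in the unconstrained harmonic engine~\cite{bauer}. Let $p=1-s_*$ and $R=a(\Delta)/a(t_*)=1+\tau p/s_*$. Then
\begin{equation}
w_{\rm ext}=\tfrac12(s_*-s_0)+\ln R-p(R-1),
\label{long}
\end{equation}
where $s_0$ and $t_*$ solve Eq.~(\ref{growth}) and Eq.~(\ref{match}), which now reads $2pR=2(1-s_0)-\nu(s_0)$.

By Eq.~(\ref{Phi}), $w_{\rm ext}<\mathcal I$, so the bound is always stronger than the second law. A width growing linearly from $a(0)=1$ is also allowed, and gives $w_{\rm ext}\ge\mathcal I-(e^{\mathcal I}-1)^2/\Delta$. The second law is therefore recovered for $K\Delta\to\infty$.

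We now let $\mathcal I\to\infty$. For $\Delta<\frac12\ln2$, Eq.~(\ref{short}) gives $w_{\rm ext}=(1-e^{-2\Delta})/2$. For $\Delta\ge\frac12\ln2$, the relation $2pR=1-\lambda<1$ implies $s_*>1/2$ and $R\le1+\Delta$. Hence $s_0=R^2s_*e^{-2\mathcal I}\to0$ and $2pR\to1$. Equation~(\ref{long}) becomes
\begin{equation}
w_{\rm ext}=\frac p2-\ln2p,\quad
\Delta=\frac{(1-p)(1-2p)}{2p^2}-\frac12\ln p ,
\label{perfect}
\end{equation}
where the second equation has a unique root in $0<p\le1/2$. For long intervals, $w_{\rm ext}\simeq\frac12\ln(K\Delta/2)$. Thus an error-free measurement supplies infinite information but only a finite amount of work, whatever the shape of the potential.

\section{Trap feedback}

In our units, $X=\Delta(1-C_{\rm ave})$. Equations~(\ref{law}) and (\ref{closed}) give
\begin{equation}
w\ge r^2X-(r-1)^2\gamma\qquad\text{for all } r\ge1/2 .
\end{equation}
If $X\ge\gamma$, the right side is unbounded in $r$. Finite work therefore requires $X<\gamma$. In the original units, this is
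\begin{equation}
C_{\rm ave}>\frac TK\left[1-\frac{1}{K\Delta\,(\coth K\Delta+\coth\mathcal I)}\right].
\label{floor}
\end{equation}
For $-\gamma\le X<\gamma$, we may choose $r=\gamma/(\gamma-X)$, which gives
\begin{equation}
w\ge\frac{\gamma X}{\gamma-X}.
\label{hyperbola}
\end{equation}
For $X>0$, this is Eq.~(\ref{main}). Confinement below the thermal fluctuation thus always costs work, although the second law would permit $w=-\mathcal I$. For error-free measurement, we simply put $\coth\mathcal I=1$. This answers the question raised in Ref.~\cite{kwon}.

For $\Delta\to0$ at a fixed information rate $\dot{\mathcal I}=\mathcal I/\Delta$, Eq.~(\ref{floor}) reduces to $\dot{\mathcal I}\ge T/C_{\rm ave}-K$. This is the known bound for continuous control in a harmonic trap~\cite{leighton}.

Equality in Eq.~(\ref{hyperbola}) can be reached with the apparatus of Ref.~\cite{kwon}. With $K=k$ and $r=1+k'/k$, Eq.~(\ref{force}) becomes, in the original units,
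\begin{equation}
F=-kx-k'y_i\,e^{-(k+k')(t-t_i)} ,
\label{best}
\end{equation}
where $y_i$ is the filtered estimate. Equation~(\ref{values}) gives
\begin{equation}
w=\frac{k'}k\,\gamma,\qquad X=\frac{k'}{k+k'}\,\gamma .
\end{equation}
As $k'$ runs from $0$ to $\infty$, these values cover the whole curve of equality in Eq.~(\ref{main}). The process is stable, with $C_{\rm ave}<T/k$, for every $k'>0$ and every $\Delta$. The instability found in Ref.~\cite{kwon} is thus removed by letting the force decay along with the predicted position.

To compare with a constant force, we take $d=1$ and $k=T=1$. For any uniform feedback force $\phi$, the mean heat rate is $\langle(\phi-x)^2\rangle-1$, and $d\langle x^2\rangle/dt=2-2\langle x^2\rangle+2\langle x\phi\rangle$. In a stationary state, these relations give $X=w-\int_0^\Delta\langle\phi^2\rangle dt$. For $\phi=-k'x_i$, with $C_\infty$ the stationary value of $\langle x_i^2\rangle$, we obtain
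\begin{equation}
w=k'(1+k')(1-e^{-\Delta})C_\infty,\quad X=w-k'^2C_\infty\Delta ,
\end{equation}
where $C_\infty=(1-e^{-2\Delta})/\{1-[(1+k')e^{-\Delta}-k']^2\}$.

For $\Delta\to0$, we have $w\simeq k'\Delta$ and $X\simeq k'\Delta/(1+k')$, which saturate Eq.~(\ref{main}) at leading order. The heat production that Ref.~\cite{kwon} found to survive in this limit is therefore the least that any feedback can achieve at that confinement. For large $\Delta$, on the other hand, $X\simeq k'(1+k'-k'\Delta)/(1-k'^2)$, whose maximum over stable gains is about $1/(4\Delta)$. The protocol of Eq.~(\ref{best}) approaches $X=1/2$, which is larger by a factor of about $2k\Delta$.

\section{Summary}

We have determined the least work of repeated feedback on an overdamped particle at given confinement, information, interval, and largest stiffness. The answer is Eq.~(\ref{front}), and it takes the closed form of Eq.~(\ref{main}) whenever the particle is confined below its thermal fluctuation. The same inequality gives the largest work of an information engine. The bounds hold in any dimension for arbitrary force fields, detectors, and memories, and they stay finite for error-free measurement. They are attained or approached with harmonic traps and Gaussian detectors.

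As in Ref.~\cite{kwon}, the work counted here is that done on the particle, and it excludes the cost of operating the memory. Feedback with a time delay~\cite{kup} is a special use of memory and obeys the same bounds, but we do not claim that they are then sharp. The optimum for a memory with only a few states, and the effect of inertia, remain to be found.

\end{document}
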